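\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Fields Galois equivalent to $\FF_q((t))$]{Fields with the absolute Galois group of a local field of positive characteristic}
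\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efrat and Fesenko found necessary conditions for a field to have the same absolute Galois group as $\FF_q((t))$. We give necessary and sufficient conditions, in characteristic zero as well as in positive characteristic. We then determine exactly which pairs of residue field and value group occur. In characteristic zero, such a field need not have perfectoid completion, and its residue field may be imperfect.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_K$ denote the absolute Galois group of a field $K$. By the theorem of Artin and Schreier, $G_K\cong G_{\mathbb R}$ exactly when $K$ is real closed. Building on work of Neukirch and Pop, Koenigsmann \cite{Koe} and Efrat \cite{Ef} showed that the fields with the absolute Galois group of a finite extension of $\QQ_p$ are the $p$-adically closed fields; see \cite{GKS} for a recent account. The remaining non-archimedean local fields are the fields
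\[ F=\FF_q((t)), \]
where $q$ is a power of a prime $p$. The group $G_F$ was described by Koch \cite{Koch}. It is shared by many other fields, including fields of characteristic zero \cite{FW}.

Efrat and Fesenko \cite{EF} proved that a field $K$ with $G_K\cong G_F$ carries a henselian valuation of residue characteristic $p$. They obtained restrictions on its value group and residue field, and gave examples in which these differ from those of $F$. Dittmann \cite{Dit} characterized $F$ itself by adding conditions on the Brauer group and the degree of imperfection. To our knowledge, the classification problem has remained open:

\begin{Question}\label{question}
Which fields $K$ satisfy $G_K\cong G_F$? Which residue fields and value groups can they have?
\end{Question}

Take a field $k$ and an ordered abelian group $\G$. We call the pair $(k,\G)$ \textbf{$q$-admissible} if
\begin{itemize}
\item[(A1)] $(\G:\ell\G)=\ell$ for every prime $\ell\neq p$,
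\item[(A2)] $\ch k=p$, $k\cap\overline{\FF}_p=\FF_q$, and $G_{k\overline{\FF}_p}$ is a pro-$p$ group.
\end{itemize}
A valued field $(K,v)$ is \textbf{of type $q$} if it is henselian and its residue field $k$ and value group $\G$ form a $q$-admissible pair. Write $\OO$ for its valuation ring. When $\ch K=0$, write $\D$ for the smallest convex subgroup of $\G$ containing $vp$. We call $(K,v)$ \textbf{semiperfect} if either $\ch K=p$ and $K^p$ is dense in $K$, or $\ch K=0$ and every element of $\OO/p\OO$ is a $p$-th power. The first part of Question \ref{question} has the following answer.

\begin{Theorem}\label{Thm classification}
Every field $K$ with $G_K\cong G_F$ admits a valuation of type $q$. Given any valued field $(K,v)$ of type $q$, we have $G_K\cong G_F$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\ch K=p$, $(K,v)$ is not semiperfect, and $K$ has a countable dense subset;
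\item[(ii)] $\ch K=0$, $(K,v)$ is not semiperfect, $\OO/p\OO$ is countable, $\G/\D$ is divisible, and $\Br(L)[p]=0$ for all finite extensions $L|K$;
\item[(iii)] $(K,v)$ is semiperfect, $\G$ is $p$-divisible, and $H^1(K,M)$ is countably infinite for every simple $\FF_p[G_K]$-module $M$.
\end{itemize}
\end{Theorem}

Cases (ii) and (iii) each retain a cohomological condition. The answer to the second part of Question \ref{question} involves only $k$, $\G$ and the value of $p$.

\begin{Theorem}\label{Thm realization}
Take a $q$-admissible pair $(k,\G)$.

\smallskip\noindent (i) There is a henselian valued field $K$ of characteristic $p$ with residue field $k$, value group $\G$ and $G_K\cong G_F$ if and only if
\begin{itemize}
\item[(a)] $k$ and $\G$ are countable, or
\item[(b)] $\G$ is $p$-divisible, and $k$ is perfect with only countably many finite extensions.
\end{itemize}
\noindent (ii) Take $0<\gamma\in\G$ and let $\D$ be the smallest convex subgroup containing $\gamma$. There is a henselian valued field $K$ of characteristic $0$ with residue field $k$, value group $\G$, $vp=\gamma$ and $G_K\cong G_F$ if and only if $\G$ is $p$-divisible, $\G/\D$ is divisible, and
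\begin{itemize}
\item[(a)] $k$ and $\D$ are countable, $[k:k^p]=p$, and $\Br(k')[p]=0$ for all finite separable extensions $k'|k$, or
\item[(b)] $k$ is perfect with only countably many finite extensions.
\end{itemize}
\end{Theorem}

Section \ref{sec groups} contains the group theory, which is a variant of Koch's description of $G_F$. In Section \ref{sec type q} we compute the cardinality of $H^1(K,M)$ when $(K,v)$ is not semiperfect. One element that stays away from the $p$-th powers produces enough wild extensions for all $M$ at once. The two theorems are proved in Sections \ref{sec proof 1} and \ref{sec proof 2}.

In Section \ref{sec other} we show that for semiperfect fields the sizes of the groups $H^1(K,M)$ can be prescribed independently. Hence no simple module can be left out of Theorem \ref{Thm classification}(iii). Section \ref{sec examples} gives two examples in characteristic zero: an algebraic extension of $\QQ_p$ whose completion is not perfectoid, and a field whose only non-trivial henselian valuation has imperfect residue field.

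\section{Preliminaries}

Countable sets may be finite. A \textbf{module} over a profinite group is a finite dimensional $\FF_p$-vector space with a continuous action, unless we say otherwise. The valuation ring, value group and residue field of a valued field $L$ are written $\OO_L$, $vL$ and $Lv$.

\subsection{Ramification theory}\label{sub ram}
We refer to \cite{EP} and \cite{KPR}. Take a henselian field $(K,v)$ of residue characteristic $p$, with ramification group $V$ and inertia group $I$. Then $V$ is a normal pro-$p$ subgroup of $G_K$ and $G_K/I\cong G_k$. If (A1) holds, then
\[ I/V\cong\widehat{\ZZ}':=\prod_{\ell\neq p}\ZZ_\ell, \]
and $G_k$ acts on this group through the cyclotomic character. Finite extensions fixed by $V$ are tame, so they are defectless and have valuation bases.

If a closed subgroup $H$ satisfies $HV=G_K$, then its fixed field is purely wild over $K$. It is therefore an immediate extension when $k$ is perfect and $\G$ is $p$-divisible.

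For a henselian valuation of residue characteristic $0$, the inertia group is abelian. Its $\ell$-part is trivial exactly when the value group is $\ell$-divisible.

The following lemma is well known; compare \cite{KV}.

\begin{Lemma}\label{Lemma independence}
Take a finite Galois extension $L|K$ fixed by $V$, with group $H$. Take integers $c_h$, $h\in H$, not all divisible by $p$. Then $v(\sum_h c_h\,h(y))=vy$ for some $y\in L^\times$. In particular, some $\theta\in\OO_L$ has trace $1$.
\end{Lemma}

\begin{proof}
Sending $y$ to the residue of $h(y)/y$ defines a character $L^\times\to(Lv)^\times$. These characters are distinct, since the ramification group of $L|K$ is trivial. Hence they are linearly independent, which is the first assertion. For the second, take all $c_h=1$ and $\theta=y/\Tr y$.
\end{proof}

\subsection{Cohomological dimension}\label{sub cd}
We refer to \cite{Se}. If $\cd_pG\leq1$, then every homomorphism from $G$ lifts through every epimorphism of profinite groups with pro-$p$ kernel. The condition $\cd_p\leq1$ passes to closed subgroups. It holds for $G_K$ whenever $\ch K=p$. When $\ch K=0$, it holds for $G_K$ if and only if $\Br(L)[p]=0$ for all finite extensions $L|K$.

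\subsection{Maximal fields}\label{sub maximal}
Given a field $k$ of characteristic $p$, an ordered abelian group $\G$ and $0<\gamma\in\G$, there is a valued field of characteristic $0$ with residue field $k$, value group $\G$ and $vp=\gamma$ \cite{Ku04}. Passing to a maximal immediate extension, we may take it to be maximal.

Maximal fields are henselian and spherically complete \cite{Ka}. Their finite extensions are maximal, and finite dimensional valued vector spaces over them have valuation bases. A henselian valuation on a field $L$ extends to every finite dimensional division algebra $D$ over $L$ \cite{TW}. So for maximal $L$,
\begin{equation}\label{eqn defectless}
[D:L]=(vD:vL)\,[Dv:Lv].
\end{equation}
We also recall that $\Br(Lv)$ embeds in $\Br(L)$ for every henselian field $L$ \cite{TW}.

\subsection{Tilting}\label{sub tilting}
We refer to \cite{Sch} and \cite{KL}. A \textbf{perfectoid field} is a complete field $E$ with a non-discrete rank one valuation of residue characteristic $p$, such that the Frobenius of $\OO_E/p\OO_E$ is surjective. Its tilt $E^\flat$ has characteristic $p$ and satisfies $G_{E^\flat}\cong G_E$. Finite extensions of perfectoid fields are perfectoid.

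Conversely, take a perfectoid field $E'$ of characteristic $p$ and a non-zero element $a$ of its maximal ideal. Then $W(\OO_{E'})/(p-[a])$ is the valuation ring of a perfectoid field $E$ of characteristic $0$ with tilt $E'$. The Teichm\"uller map induces a multiplicative map $E'\to E$, $x\mapsto x^\sharp$, with $a^\sharp=p$. It identifies the value groups and the residue fields.

\subsection{The theorem of Efrat and Fesenko}
We need only the following part of the main result of \cite{EF}.

\begin{Theorem}\label{Thm EF}
If $G_K\cong G_F$, then $K$ has a henselian valuation whose residue characteristic is $p$ and whose value group satisfies {\rm(A1)}.
\end{Theorem}

\section{Extensions of the tame group by pro-$p$ groups}\label{sec groups}

Set $T:=Z\rtimes\widehat{\ZZ}$, where $Z=\widehat{\ZZ}'$ and the generator of $\widehat{\ZZ}$ acts as multiplication by $q$.

\begin{Lemma}\label{Lemma T}
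The following statements hold:
\begin{itemize}
\item[(i)] Every abelian normal subgroup of $T$ lies in $Z$, and every normal pro-$p$ subgroup of $T$ is trivial.
\item[(ii)] Only the identity of $T$ acts trivially on all simple $T$-modules.
\item[(iii)] $\cd_pT=1$, and $H^1(T,M)$ is finite for every module $M$.
\item[(iv)] Every finite quotient of $T$ has a normal subgroup of order prime to $p$ whose quotient is a cyclic $p$-group.
\end{itemize}
\end{Lemma}

\begin{proof}
The order of $q$ modulo $q^n-1$ is $n$. So $\widehat{\ZZ}$ acts faithfully on $Z$, and $Z$ is its own centralizer. An element of an abelian normal subgroup acts on $Z$ by a unit $u$ of the ring $\widehat{\ZZ}'$ with $(u-1)^2=0$. This forces $u=1$. A normal pro-$p$ subgroup meets $Z$ trivially, hence centralizes $Z$, and so is trivial. This proves (i).

The common kernel of the simple modules acts unipotently on the regular representation of each finite quotient. It is thus a normal pro-$p$ subgroup, which gives (ii). Finally, $T$ is finitely generated and is an extension of $\ZZ_p$ by a group of order prime to $p$. This gives (iii) and (iv).
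\end{proof}

\begin{Definition}
A \textbf{$T$-group} is a profinite group $G$ with an epimorphism $G\to T$ whose kernel $P$ is a pro-$p$ group.
\end{Definition}

A normal pro-$p$ subgroup acts trivially on every simple module. So $G$ and $T$ have the same simple modules. For such a module $M$, set
\[ m_G(M):=\dim_{\End_T(M)}\Hom_G(P,M). \]
Since $H^2(T,M)=0$, we have an exact sequence
\begin{equation}\label{eqn infres}
0\longrightarrow H^1(T,M)\longrightarrow H^1(G,M)\longrightarrow\Hom_G(P,M)\longrightarrow0.
\end{equation}
Thus $m_G(M)=\aleph_0$ if and only if $H^1(G,M)$ is countably infinite.

The next proposition is a standard Frattini argument. For $G_F$ it amounts to Koch's theorem \cite{Koch}.

\begin{Proposition}\label{Prop uniqueness}
Take $T$-groups $G$ and $G'$ with $\cd_pG\leq1$, $\cd_pG'\leq1$ and $m_G=m_{G'}$. Then $G\cong G'$.
\end{Proposition}

\begin{proof}
Consider the possibly infinite discrete $T$-module $X:=H^1(P,\FF_p)$, and take a finite $T$-module $M$. As $H^3(T,M)=0$, the Hochschild--Serre spectral sequence exhibits $H^1(T,X\otimes M)$ as a subquotient of $H^2(G,M)=0$. So $\Ext^1_T(M^\vee,X)=0$ for all finite $M$. Discrete $\FF_p[T]$-modules are unions of finite ones, so $X$ is injective among them by Zorn's lemma.

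Every non-zero submodule of $X$ contains a simple one. Hence $X$ is the injective hull of its socle. The socle is determined by $m_G$, because
\[ \Hom_T(M^\vee,X)=\Hom_G(P,M). \]
The same holds for $G'$. By duality, the Frattini quotients $P/\Phi(P)$ and $P'/\Phi(P')$ are $T$-isomorphic.

Every extension of $T$ by a pro-$p$ group splits, since $\cd_pT=1$. We therefore obtain an isomorphism $G/\Phi(P)\to G'/\Phi(P')$ over $T$. As $\cd_pG\leq1$, it lifts to a homomorphism $\alpha:G\to G'$. From $\alpha(P)\Phi(P')=P'$ we see that $\alpha$ is surjective. Its kernel lies in $\Phi(P)$.

As $\cd_pG'\leq1$, the map $\alpha$ has a section $s$. Then $s(P')\Phi(P)=P$, so $s(P')=P$. Thus $\alpha$ is injective on $P$, and is an isomorphism.
\end{proof}

\section{Valued fields of type $q$}\label{sec type q}

\begin{Lemma}\label{Lemma T group}
If $(K,v)$ is of type $q$, then $G_K$ is a $T$-group with $V\subseteq P$.
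\end{Lemma}

\begin{proof}
Let $G_0\subseteq G_K$ be the preimage of $G_{k\overline{\FF}_p}$. Then $G_0/V$ is a central extension of a pro-$p$ group by $I/V\cong\widehat{\ZZ}'$. So it is the direct product of $I/V$ and its unique Sylow $p$-subgroup. The preimage $P$ of the latter is a normal pro-$p$ subgroup of $G_K$. The quotient $G_K/P$ is an extension of $G_{\FF_q}\cong\widehat{\ZZ}$ by $\widehat{\ZZ}'$, on which the Frobenius acts by $q$. This extension splits, so $G_K/P\cong T$.
\end{proof}

In particular $G_F$ is a $T$-group.

\begin{Lemma}\label{Lemma existence}
If $G_K\cong G_F$, then $K$ has a valuation of type $q$.
\end{Lemma}

\begin{proof}
Take $v$ as in Theorem \ref{Thm EF}, and regard $G_K$ as a $T$-group through the given isomorphism. We have to verify (A2). By Lemma \ref{Lemma T}(i) we have $V\subseteq P$, and hence $I\cap P=V$. By the same lemma, the image $Z_0\cong\widehat{\ZZ}'$ of $I$ in $T$ lies in $Z$. Each Sylow subgroup of $Z/Z_0$ is then finite.

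The group $G_k$ is an extension of $T/Z_0$ by a pro-$p$ group. An element of prime order in $Z/Z_0$ would thus lift to a non-trivial torsion element of $G_k$. The theorem of Artin and Schreier excludes this in characteristic $p$. So $Z_0=Z$.

The cyclotomic character of $k$ describes the action of $G_k$ on $I/V\cong Z$. Its image is therefore the closed subgroup generated by $q$, and its kernel is the image of $P$. This is (A2).
\end{proof}

The next proof deforms a purely inseparable polynomial into a separable one. Kuhlmann used this device in his study of Artin--Schreier extensions \cite{Ku10}.

\begin{Proposition}\label{Prop char p}
Take a field $(K,v)$ of type $q$ and characteristic $p$ which is not semiperfect, and a non-zero $G_K$-module $M$. Then $H^1(K,M)$ is infinite. It is countable if and only if $K$ has a countable dense subset.
\end{Proposition}

\begin{proof}
Let the action on $M$ factor through $H=\Gal(L|K)$, where $L|K$ is finite. By the normal basis theorem, $L$ is a free $\FF_p[H]$-module of infinite rank. So we may assume that $M\subseteq L$. Set $Q:=|M|$ and
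\[ A(X):=\prod_{m\in M}(X-m)=X^Q+\sum_{p^i<Q}c_iX^{p^i}\in K[X]. \]
This separable additive polynomial is surjective on $K^{\rm sep}$, with kernel $M$. Hence
\begin{equation}\label{eqn coker}
H^1(K,M)\cong K/A(K).
\end{equation}

Since $K^p$ is not dense, there are $a\in\OO$ and $\delta\geq0$ with $v(a-b^p)\leq\delta$ for all $b\in K$. Choose $c\in K^\times$ with $vc\leq0$ and $vc\leq vc_i-\delta$ for all $i$. We claim that the kernel of the homomorphism
\[ K\longrightarrow K/A(K),\qquad y\longmapsto ay^Q, \]
lies in $c\OO$. Suppose that $ay^Q=A(z)$ with $vy<vc$. Then $u:=z/y$ satisfies
\[ a-u^Q=\sum_i d_iu^{p^i},\qquad d_i:=c_iy^{p^i-Q}. \]
Here $vd_i\geq vc_i-vy>\delta$. So $u$ is integral over $\OO$, hence lies in $\OO$, and $v(a-u^Q)>\delta$. This contradiction proves the claim.

It follows that $K/c\OO\cong K/\OO$ is a subquotient of $H^1(K,M)$. Elements of distinct negative values are distinct in $K/\OO$. So $H^1(K,M)$ is infinite.

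If it is countable, then so are $\G$ and all the groups $K/b\OO$ with $b\in K^\times$. Choose one $b$ of each value and a set of representatives for each $K/b\OO$. Their union is a countable dense subset. Conversely, $A(K)$ is an open subgroup of $K$ by Hensel's lemma. It has countable index as soon as $K$ has a countable dense subset.
\end{proof}

\begin{Corollary}\label{Cor criterion}
Take $(K,v)$ of type $q$. Then $G_K\cong G_F$ if and only if $\cd_pG_K\leq1$ and $H^1(K,M)$ is countably infinite for every simple $G_K$-module $M$.
\end{Corollary}

\begin{proof}
By Proposition \ref{Prop char p}, the group $G_F$ has both properties. The converse follows from Lemma \ref{Lemma T group}, the sequence \eqref{eqn infres} and Proposition \ref{Prop uniqueness}.
\end{proof}

We now prove the analogue of Proposition \ref{Prop char p} in characteristic zero.

\begin{Proposition}\label{Prop char 0}
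Take a field $(K,v)$ of type $q$ and characteristic $0$ which is not semiperfect. Assume that $\G$ is $p$-divisible and that $\G/\D$ is divisible. Then for every simple $G_K$-module $M$, the group $H^1(K,M)$ is infinite, of the same cardinality as $\OO/p\OO$.
\end{Proposition}

\begin{proof}
Take $\pi\in K$ with $p^4v\pi=vp$. The ring $\OO/\pi\OO$ is infinite because $\G$ is $p$-divisible. Its cardinality $\kappa$ is that of $\OO/\pi^n\OO$ for all $n\geq1$, and in particular that of $\OO/p\OO$.

The group $P$ acts trivially on $M$ and on $\mu_p$. Take a finite Galois extension $L|K$ fixed by $P$ such that $G_L$ acts trivially on both, and set $H:=\Gal(L|K)$. The group $vL$ is $p$-divisible. Since $\G/\D$ is divisible, every element of $vL$ is congruent modulo $\G$ to one whose absolute value is at most a multiple of $v\pi$. Multiplying by a power of $\pi$, we obtain:
\begin{equation}\label{eqn normalize}
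\text{for every $y\in L^\times$ there is $c\in K^\times$ with } 0\leq v(cy)<v\pi.
\end{equation}
We study the $\FF_p[H]$-module
\[ U:=L^\times/L^{\times p}=\OO_L^\times/\OO_L^{\times p}. \]

\smallskip
We first bound $|U|$ from above. By \eqref{eqn normalize}, the extension $L|K$ has a valuation basis $b_1,\dots,b_n$ with $0\leq vb_i<v\pi$. Then
\[ \bigoplus_i\OO b_i\subseteq\OO_L\subseteq\bigoplus_i\pi^{-1}\OO b_i. \]
Hence $|\OO_L/p^3\OO_L|\leq\kappa$. Hensel's lemma gives $1+p^3\OO_L\subseteq L^{\times p}$, so $|U|\leq\kappa$.

\smallskip
Next we show that $\OO_L/\pi^3\OO_L$ is an $H$-subquotient of $U$. Write $\OO^p$ for the set of $p$-th powers in $\OO$. If $\OO=\OO^p+\pi^p\OO$, then iteration gives $\OO=\OO^p+p\OO$, contrary to our assumption. So we can take
\[ a\in\OO\setminus(\OO^p+\pi^p\OO). \]
Suppose that $a\equiv b^p$ modulo $\pi^p\OO_L$ for some $b\in\OO_L$. With $\theta$ as in Lemma \ref{Lemma independence}, we would have
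\[ a=a(\Tr\theta)^p\equiv\sum_{h\in H}h(a\theta^p)\equiv(\Tr(b\theta))^p\pmod{\pi^p\OO_L}. \]
This contradicts the choice of $a$. Therefore
\begin{equation}\label{eqn a}
a\notin\OO_L^p+\pi^p\OO_L.
\end{equation}

Set $r:=p^3-4$. As $2pr\geq p^4$, we have $y^py'^p\in p\OO_L$ for all $y,y'\in\pi^r\OO_L$. So $y\mapsto1+ay^p$ defines an $H$-equivariant homomorphism
\[ \varphi:\pi^r\OO_L\longrightarrow(\OO_L/p\OO_L)^\times/(\OO_L/p\OO_L)^{\times p}, \]
whose target is a quotient of $U$. Take $y$ in the kernel. Then $ay^p\equiv z^p$ modulo $p\OO_L$ for some $z\in\OO_L$. If $vy\leq(r+3)v\pi$, then
\[ v\bigl(a-(z/y)^p\bigr)\geq p^4v\pi-p(p^3-1)v\pi=pv\pi. \]
This forces $z/y\in\OO_L$ and contradicts \eqref{eqn a}. Hence $\ker\varphi\subseteq\pi^{r+3}\OO_L$, and the image of $\varphi$ maps onto $\pi^r\OO_L/\pi^{r+3}\OO_L\cong\OO_L/\pi^3\OO_L$.

\smallskip
By Lemma \ref{Lemma T}(iv), $H$ has a normal subgroup $H_0$ of order prime to $p$ such that $C:=H/H_0$ is a cyclic $p$-group. Take a primitive central idempotent $e\in\FF_p[H_0]$, and lift its coefficients to $\ZZ$. By Lemma \ref{Lemma independence} and \eqref{eqn normalize}, there is $y\in\OO_L$ with $v(ey)=vy<v\pi$. The class of $ey$ generates an $\OO$-submodule of $e(\OO_L/\pi^3\OO_L)$ which maps onto $\OO/\pi\OO$. Hence $|eU|\geq\kappa$. So every simple $H_0$-module occurs in $U$ with multiplicity $\kappa$.

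Let $L_0$ be the fixed field of $H_0$. Since $p\nmid|H_0|$, Kummer theory gives
\[ Y:=H^1(L_0,M)\cong(U\otimes M\otimes\mu_p^\vee)^{H_0}. \]
Thus $|Y|=\kappa$. For a generator $\sigma$ of $C$, the operator $\sigma-1$ is nilpotent on $Y$. So its kernel $Y^C$ also has cardinality $\kappa$. The kernel and cokernel of the restriction map $H^1(K,M)\to Y^C$ are finite, as they embed in $H^1(C,M^{H_0})$ and $H^2(C,M^{H_0})$. We conclude that $|H^1(K,M)|=\kappa$.
\end{proof}

\section{Proof of Theorem \ref{Thm classification}}\label{sec proof 1}

When $\ch K=0$, let $v_0$ denote the coarsening of $v$ with value group $\G/\D$. It is henselian, possibly trivial, and has residue characteristic $0$. Let $I_0$ be its inertia group.

\begin{Lemma}\label{Lemma necessary}
Take $(K,v)$ of type $q$ and characteristic $0$. If $\cd_pG_K\leq1$, then $\G$ is $p$-divisible. If $G_K\cong G_F$, then moreover $\G/\D$ is divisible.
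\end{Lemma}

\begin{proof}
The unramified extension $K'|K$ with residue field $k\FF_{q^p}$ is cyclic of degree $p$. As $\Br(K)[p]=0$, its norm map is surjective. All norms have values in $p\G$, so $\G=p\G$.

Now assume that $G_K\cong G_F$. By the first part, the normal subgroup $I_0$ has order prime to $p$. So it commutes with $P$. Every simple module $M$ is a $G_K$-equivariant quotient of $P$, because $m_{G_K}(M)\neq0$. Hence $I_0$ acts trivially on all simple modules. By Lemma \ref{Lemma T}(ii) it lies in $P$, and so it is trivial. Thus $\G/\D$ is divisible.
\end{proof}

\begin{Lemma}\label{Lemma semiperfect}
Take a semiperfect field $(K,v)$ of type $q$ with $p$-divisible value group. Then $\cd_pG_K\leq1$.
\end{Lemma}

\begin{proof}
We may assume that $\ch K=0$. Set $K_0:=Kv_0$. Since $I_0$ has order prime to $p$, we have $\cd_pG_K=\cd_pG_{K_0}$.

The valuation induced on $K_0$ has value group $\D$. The largest convex subgroup of $\D$ not containing $vp$ defines a henselian rank one coarsening of it, with valuation ring $\OO_1$. This coarsening is not discrete. The ring $\OO_1/p\OO_1$ is a localization of $\OO/p\OO$, so its Frobenius is surjective. The completion of $K_0$ is therefore perfectoid, and it has the same absolute Galois group as $K_0$. By tilting, $G_{K_0}$ is the absolute Galois group of a field of characteristic $p$.
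\end{proof}

We can now give the \textbf{proof of Theorem \ref{Thm classification}}.

\begin{proof}
The first assertion is Lemma \ref{Lemma existence}. Take $(K,v)$ of type $q$. We compare each case with Corollary \ref{Cor criterion}.

If $\ch K=p$ and $(K,v)$ is not semiperfect, then $\cd_pG_K\leq1$. So Proposition \ref{Prop char p} shows that $G_K\cong G_F$ is equivalent to (i).

Assume that $\ch K=0$ and $(K,v)$ is not semiperfect. By \S\ref{sub cd} and Lemma \ref{Lemma necessary}, each of the conditions $G_K\cong G_F$ and (ii) implies that $\cd_pG_K\leq1$, that $\G$ is $p$-divisible and that $\G/\D$ is divisible. Under these hypotheses, Proposition \ref{Prop char 0} shows that $G_K\cong G_F$ exactly when $\OO/p\OO$ is countable.

Finally assume that $(K,v)$ is semiperfect. If (iii) holds, then $G_K\cong G_F$ by Lemma \ref{Lemma semiperfect}. For the converse, we only have to see that $\G$ is $p$-divisible. In characteristic $p$ this follows from the density of $K^p$, and in characteristic $0$ from Lemma \ref{Lemma necessary}.
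\end{proof}

\section{Proof of Theorem \ref{Thm realization}}\label{sec proof 2}

Kuhlmann, Pank and Roquette \cite{KPR} remove all wild ramification by passing to the fixed field of a complement of $V$. The following refinement keeps a prescribed part of it.

\begin{Proposition}\label{Prop cut}
Take $(E,v)$ of type $q$, with perfect residue field and $p$-divisible value group, and set $G:=G_E$. For each simple module $M$, up to isomorphism, take an $\End_G(M)$-subspace $S_M$ with
\[ H^1(G/V,M)\subseteq S_M\subseteq H^1(G,M). \]
Then there is an immediate separable-algebraic extension $K|E$ such that restriction maps $S_M$ isomorphically onto $H^1(K,M)$ for all $M$.
\end{Proposition}

\begin{proof}
Every class in $S_M$ restricts to a $G$-equivariant homomorphism $V\to M$. Let $N$ be the intersection of the kernels of all these homomorphisms, for all $M$. We claim that $H^1(G/N,M)=S_M$. The inclusion $\supseteq$ is clear.

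The group $V/N$ embeds in a product of simple modules. A continuous equivariant homomorphism $V/N\to M$ factors through the image in a finite subproduct, and it extends to that subproduct by semisimplicity. By Schur's lemma it is therefore the restriction of an element of $S_M$. So every class in $H^1(G/N,M)$ lies in $S_M+H^1(G/V,M)=S_M$. This proves the claim.

By compactness and Zorn's lemma, there is a minimal closed subgroup $H$ with $HN=G$. Its fixed field $K$ is immediate over $E$ by \S\ref{sub ram}. Each $M$ remains simple over $H$.

Take a cocycle $\xi:H\to M$, and suppose that it does not vanish on $H\cap N$. Its restriction to $H\cap N$ is an $H$-equivariant homomorphism, and hence is surjective. For every $h\in H$ we then find $n\in H\cap N$ with
\[ \xi(nh)=\xi(n)+\xi(h)=0. \]
So the proper closed subgroup $H_0:=\{h\in H\mid\xi(h)=0\}$ satisfies $H_0N=G$, against minimality. Thus every cocycle factors through $H/(H\cap N)=G/N$, and $H^1(H,M)=S_M$.
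\end{proof}

\begin{Lemma}\label{Lemma extend}
Take a henselian field $(E,v)$ of characteristic $0$ with value group $\D$. Let $\D$ be a convex subgroup of $\G$ with $\G/\D$ divisible. Then $E$ has a henselian extension $K$ with the same residue field, with value group $\G$ and with $G_K\cong G_E$.
\end{Lemma}

\begin{proof}
Take an extension $(E',v)$ with $\D\subseteq vE'\subsetneq\G$. There is $\beta\in\G$ whose order modulo $vE'$ is infinite or a prime $\ell$. In the first case adjoin a transcendental element of value $\beta$. In the second adjoin an $\ell$-th root of an element of value $\ell\beta$.

The new value group is $vE'+\ZZ\beta$. The class of $\beta$ has the same order modulo $vE'/\D$. So the residue field of the coarsening $v_0$ defined by $\D$ does not change.

Starting from $E$, iterate this until the value group is $\G$, and let $K$ be the henselization with respect to $v_0$. Then $Kv_0=E$, so $(K,v)$ is henselian with residue field $Ev$. The inertia group of $v_0$ is trivial, and thus $G_K\cong G_E$.
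\end{proof}

\begin{Lemma}\label{Lemma Brauer}
Take a maximal field $(E,v)$ with $p$-divisible value group and residue field $k$ of characteristic $p$. Assume that $[k:k^p]=p$ and that $\Br(k')[p]=0$ for all finite separable extensions $k'|k$. Then $\Br(L)[p]=0$ for all finite extensions $L|E$.
\end{Lemma}

\begin{proof}
Since $[k:k^p]=p$, every finite extension of $k$ is simple. It has the form $k'^{1/p^j}$ with $k'|k$ separable, so it is isomorphic to $k'$ and its Brauer group has no $p$-torsion.

Take a central division algebra $D$ over $L$ of degree $p^n$. As $vL$ is $p$-divisible, the index $(vD:vL)$ is prime to $p$. So \eqref{eqn defectless} gives $[Dv:Lv]=p^{2n}$. The division ring $Dv$ has $p$-power degree over its centre, which is a finite extension of $k$. Hence $Dv$ is a field, generated over $Lv$ by one element.

Lift this element to $\theta\in D$. Then $[L(\theta):L]\geq p^{2n}$. But the subfields of $D$ have degree at most $p^n$ over $L$. So $n=0$.
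\end{proof}

We can now give the \textbf{proof of Theorem \ref{Thm realization}}.

\begin{proof}
We begin with necessity. Take $(K,v)$ of type $q$ with $G_K\cong G_F$. The group $G_F$ has only countably many open subgroups, and so does its quotient $G_k$.

Assume that $\ch K=p$. If $(K,v)$ is semiperfect, then $k$ is perfect and $\G$ is $p$-divisible, which gives (i)(b). Otherwise Theorem \ref{Thm classification}(i) gives (i)(a).

Assume that $\ch K=0$. The conditions on $\G$ follow from Lemma \ref{Lemma necessary}. If $k$ is perfect, then (ii)(b) holds. Otherwise $(K,v)$ is not semiperfect, and Theorem \ref{Thm classification}(ii) applies. Since $\OO/p\OO$ is countable, so are $k$, the interval $[0,\gamma)$ and the group $\D$. For a finite separable extension $k'|k$, the group $\Br(k')$ embeds in the Brauer group of the corresponding unramified extension of $K$. So $\Br(k')[p]=0$.

Suppose that $a,b\in\OO$ have $p$-independent residues $\bar a,\bar b$. The residue field $k_1$ of $K_1:=K(\mu_p)$ is separable over $k$, so they remain $p$-independent in $k_1$. The cyclic extension $K_1(a^{1/p})|K_1$ has residue field $k_1(\bar a^{1/p})$. The residue of the norm of a unit thus lies in $k_1^p(\bar a)$. Hence $b$ is not a norm, which contradicts $\Br(K_1)[p]=0$. So $[k:k^p]=p$, and (ii)(a) holds.

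\smallskip
We turn to the constructions. Assume (i)(b). Take a non-zero homomorphism $\lambda:\G\to\QQ$ and set $\G_0:=\lambda^{-1}(\ZZ_{(p)})$. Then $\G_0\neq\G=\G_0[1/p]$, and $(k,\G_0)$ is $q$-admissible. Let $E_0$ be the henselization of the subfield $k(t^\beta\mid\beta\in\G_0)$ of the Hahn field $k((t^{\G_0}))$. It is not semiperfect, so $H^1(E_0,M)$ is infinite for all simple $M$ by Proposition \ref{Prop char p}.

The perfect hull $E$ of $E_0$ has the same absolute Galois group $G$, with residue field $k$ and value group $\G$. Since $I/V$ has order prime to $p$, we have
\[ H^1(G/V,M)=H^1(G_k,M^I). \]
This group is countable by our assumption on $k$. So we can choose all $S_M$ in Proposition \ref{Prop cut} to be countably infinite. The resulting field $K$ is perfect, and $G_K\cong G_F$ by Corollary \ref{Cor criterion}.

\smallskip
Assume that (i)(a) holds and (i)(b) fails. Then $k$ is imperfect or $\G$ is not $p$-divisible. The henselization of $k(t^\beta\mid\beta\in\G)$ is thus countable and not semiperfect, so Theorem \ref{Thm classification}(i) applies to it.

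\smallskip
In the situation of (ii), the group $\G/\D$ is uniquely divisible. So $(k,\D)$ is $q$-admissible and $\D$ is $p$-divisible. By Lemma \ref{Lemma extend} we may assume that $\G=\D$.

Assume (ii)(b). The construction for (i)(b) provides a perfect field $(E',v)$ of characteristic $p$ with residue field $k$, value group $\D$ and $G_{E'}\cong G_F$. The valuation $v$ has a rank one coarsening $v_1$, defined by the largest convex subgroup not containing $\gamma$. Completion preserves all these properties, so we may assume that $(E',v_1)$ is perfectoid.

Take $a\in E'$ with $va=\gamma$, and form the corresponding field $K$ of characteristic $0$ as in \S\ref{sub tilting}. Then $G_K\cong G_F$. Compose the rank one valuation of $K$ with the henselian valuation induced by $v$ on its residue field $E'v_1$. The composite is henselian with residue field $k$. The map $x\mapsto x^\sharp$ identifies its ordered value group with $\D$, and $p=a^\sharp$ has value $\gamma$.

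Finally assume (ii)(a). Take a maximal field $E$ of characteristic $0$ with residue field $k$, value group $\D$ and $vp=\gamma$. By Lemma \ref{Lemma Brauer}, no finite extension of $E$ carries a central division algebra of degree $p^n$ with $n\geq1$. For each $n$ and each degree of the extension, this is a first order statement.

Since $k$ and $\D$ are countable, the L\"owenheim--Skolem theorem yields a countable elementary valued subfield $K$ of $E$ with the same residue field and value group. It is henselian, and it is not semiperfect because $k$ is imperfect. So it satisfies condition (ii) of Theorem \ref{Thm classification}.
\end{proof}

\section{Other results}\label{sec other}

In characteristic $p$, the classification can be stated without cohomology.

\begin{Corollary}
A field $K$ of characteristic $p$ satisfies $G_K\cong G_F$ if and only if it has a valuation of type $q$ and $K/A(K)$ is countably infinite for every separable additive polynomial $A\in K[X]$ of degree greater than $1$.
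\end{Corollary}

\begin{proof}
As in \eqref{eqn coker}, the groups $K/A(K)$ are exactly the groups $H^1(K,M)$ with $M\neq0$. Since $\cd_pG_K\leq1$, the functor $H^1(K,-)$ is right exact. So it takes countably infinite values on all non-zero modules as soon as it does so on the simple ones. Now apply Lemma \ref{Lemma existence} and Corollary \ref{Cor criterion}.
\end{proof}

Let $\QQ_q$ be the unramified extension of $\QQ_p$ with residue field $\FF_q$.

\begin{Theorem}\label{Thm multiplicities}
Take any function $m$ from the isomorphism classes of simple $T$-modules to $\{0,1,2,\dots,\aleph_0\}$. Then each of $F$ and $\QQ_q$ has a semiperfect algebraic extension $K$ with residue field $\FF_q$, value group $\ZZ[1/p]$ and $m_{G_K}=m$. In each characteristic, these fields have $2^{\aleph_0}$ pairwise non-isomorphic absolute Galois groups.
\end{Theorem}

\begin{proof}
Let $E$ be $F(t^{1/p^\infty})$ or $\QQ_q(p^{1/p^\infty})$. The completion of the first field is the tilt of the completion of the second. So $G_E\cong G_F$ in both cases, and all algebraic extensions of $E$ are semiperfect. Here $V=P$.

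By \eqref{eqn infres} we can choose each $S_M$ so that $S_M/H^1(T,M)$ has dimension $m(M)$. Proposition \ref{Prop cut} gives the required field $K$.

The dimensions of the simple $T$-modules are unbounded, since $Z$ has characters of arbitrarily large order. Letting $m(M)\in\{0,\aleph_0\}$ depend only on $\dim M$, we obtain $2^{\aleph_0}$ groups. They are distinguished by the set of dimensions of the simple modules with infinite $H^1$.
\end{proof}

In particular, the last condition of Theorem \ref{Thm classification}(iii) can fail for one prescribed simple module and hold for all the others.

\section{Examples}\label{sec examples}

\begin{Example}
Set $\pi_0:=p$, and let $\pi_{n+1}$ be a root of the Eisenstein polynomial $X^p+\pi_nX-\pi_n$ over $K_n:=\QQ_q(\pi_n)$. Set $K:=\bigcup_nK_n$. This field has residue field $\FF_q$ and value group $\ZZ[1/p]$, and $\OO/p\OO$ is countable. Since $p^\infty$ divides $[K:\QQ_p]$, local class field theory gives $\Br(L)[p]=0$ for all finite $L|K$.

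Normalize $vp=1$. The different of $K_{n+1}|K_n$ has value $v\pi_n=p^{-n}$. So the differents of all the extensions $K_n|K_0$ have value less than $2$, and $p^2$ annihilates
\[ \Omega:=\Omega_{\OO/\OO_{K_0}}=\varinjlim\Omega_{\OO_{K_n}/\OO_{K_0}}. \]
The transition maps are injective, by transitivity of the different. Hence $\Omega\neq0$. If $K$ were semiperfect, we would have $\Omega=p\Omega=p^2\Omega=0$. So $K$ is not semiperfect.

By Theorem \ref{Thm classification}(ii) we have $G_K\cong G_F$, although the completion of $K$ is not perfectoid.
\end{Example}

\begin{Example}\label{Example imperfect}
Take a smooth projective geometrically connected curve over $\FF_q$ without rational points, with function field $k_0$. Take $\sigma\in G_{k_0}$ lifting the Frobenius of $\FF_q$, and let $k\subseteq k_0^{\rm sep}$ be its fixed field. Then $G_k$ maps isomorphically onto $G_{\FF_q}$. So $(k,\ZZ[1/p])$ is $q$-admissible, $k$ is countable, and $[k:k^p]=p$.

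The Sylow $p$-subgroups of the decomposition groups of $k_0$ have no open procyclic subgroups. Hence all local degrees of $k|k_0$ are divisible by $p^\infty$. The Hasse principle for the Brauer group then gives $\Br(k')[p]=0$ for all finite separable $k'|k$.

By Theorem \ref{Thm realization}(ii), there is a henselian field $(K,v)$ of characteristic $0$ with value group $\ZZ[1/p]$, imperfect residue field $k$ and $G_K\cong G_F$.

As the curve has no place of degree one, $\sigma$ lies in no decomposition group. So $k$ has no non-trivial henselian valuation. Since $k$ is not separably closed, every henselian valuation of $K$ is comparable with $v$ \cite[\S4.4]{EP}. Thus $v$ is the only non-trivial henselian valuation of $K$.
\end{Example}

\begin{Remark}
As we recall it, \cite{EF} lists perfectness of the residue field among the necessary conditions in characteristic zero. We have not been able to check this against the text. Example \ref{Example imperfect} shows that this condition is not necessary. Our proofs use nothing from \cite{EF} beyond Theorem \ref{Thm EF}, which enters only through Lemma \ref{Lemma existence}.
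\end{Remark}

\begin{thebibliography}{99}

\bibitem{Dit} P. Dittmann, \emph{Characterising local fields of positive characteristic by Galois theory and the Brauer group}, available on arXiv.

\bibitem{Ef} I. Efrat, \emph{A Galois-theoretic characterization of $p$-adically closed fields}, Israel J. Math. 91 (1995), 273--284.

\bibitem{EF} I. Efrat and I. Fesenko, \emph{Fields Galois-equivalent to a local field of positive characteristic}, Math. Res. Lett. 6 (1999), 345--356.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{FW} J.-M. Fontaine and J.-P. Wintenberger, \emph{Le ``corps des normes'' de certaines extensions alg\'ebriques de corps locaux}, C. R. Acad. Sci. Paris 288 (1979), 367--370.

\bibitem{GKS} L. Gitin, J. Koenigsmann and B. Stock, \emph{The Galois characterisation of $p$-adically closed fields -- A modern perspective}, arXiv:2602.08095.

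\bibitem{Ka} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{KL} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem{Koch} H. Koch, \emph{\"Uber die Galoissche Gruppe der algebraischen Abschlie{\ss}ung eines Potenzreihenk\"orpers mit endlichem Konstantenk\"orper}, Math. Nachr. 35 (1967), 323--327.

\bibitem{Koe} J. Koenigsmann, \emph{From $p$-rigid elements to valuations (with a Galois-characterization of $p$-adic fields)}, J. Reine Angew. Math. 465 (1995), 165--182.

\bibitem{Ku04} F.-V. Kuhlmann, \emph{Value groups, residue fields, and bad places of rational function fields}, Trans. Amer. Math. Soc. 356 (2004), 4559--4600.

\bibitem{Ku10} F.-V. Kuhlmann, \emph{A classification of Artin--Schreier defect extensions and characterizations of defectless fields}, Illinois J. Math. 54 (2010), 397--448.

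\bibitem{KPR} F.-V. Kuhlmann, M. Pank and P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. 55 (1986), 39--67.

\bibitem{KV} F.-V. Kuhlmann and I. Vlahu, \emph{The relative approximation degree in valued function fields}, Math. Z. 276 (2014), 203--235.

\bibitem{Sch} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

\bibitem{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{TW} J.-P. Tignol and A. R. Wadsworth, \emph{Value functions on simple algebras, and associated graded rings}, Springer, 2015.

\end{thebibliography}

\end{document}
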